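\documentclass[12pt,amsmath,amssymb]{revtex4}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Hi}{{\cal H}}
\newcommand{\Do}{{\cal D}}
\newcommand{\Ko}{{\cal K}}
\newcommand{\Ri}{{\cal R}}

\begin{document}

\title{Fock quantisation in Gowdy and other closed cosmologies:
Uniqueness from unitarity alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known uniqueness theorems for the Fock quantisation of the
polarised Gowdy $T^3$ model, and of scalar fields in cosmology, rest
on two demands: a unitary dynamics and a vacuum that is invariant
under spatial symmetries. We prove that the second demand is
superfluous. Consider a Klein-Gordon field on a spacetime with compact
Cauchy surfaces of any dimension $d$, evolved along a timelike vector
field, with an arbitrary smooth metric and potential. Every Fock
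representation that implements the evolution is then unitarily
equivalent to the Hadamard one. No invariance or boundedness is
assumed of the complex structure. The conclusion survives any time
dependent linear change of variables, local or not, that is $k>d/2$
times continuously differentiable in operator norm, and this threshold
is optimal. We also give a necessary and sufficient condition for a
representation with unitary dynamics to exist. In particular, for
$d\geq4$ a field with a nonconstant time dependent mass admits none.
\end{abstract}

\maketitle

\section{Introduction}

A linear field has infinitely many inequivalent Fock representations,
and the commutation relations give no reason to prefer one of them
\cite{wald}. In a stationary spacetime the choice can be made with the
help of the energy \cite{am}. Without stationarity, two criteria are
in common use. Algebraic quantum field theory prescribes the short
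distance singularity of the two-point function through the Hadamard
condition \cite{kw}. Canonical quantum cosmology asks that the
evolution of the field be implemented by unitary operators, and that
the vacuum share the spatial symmetries of the background.

The second criterion grew out of the linearly polarised Gowdy $T^3$
cosmologies \cite{gowdy}. The quantisation of \cite{pierri} was found
not to have a unitary dynamics \cite{ccq}, and the defect was cured in
\cite{ccm} by rescaling the field so that it obeys
\begin{equation}\label{gowdy}
\ddot\phi-\partial_\theta^2\phi+\frac{\phi}{4t^2}=0,\qquad
\theta\in S^1,\quad t>0.
\end{equation}
Corichi, Cortez, Mena Marug\'an and Velhinho \cite{ccmv} then proved
that every {\em translation invariant} complex structure that makes
this evolution unitary is equivalent to the complex structure $J_0$ of
the massless field.

That theorem has been extended to time dependent scalings of the Gowdy
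field \cite{cmv07}, to a general time dependent mass on spheres
\cite{cmv10} and on all compact manifolds of dimension $d\leq3$
\cite{cmov11,cmov12}, and, with mode dependent changes of variables,
to Bianchi I and Kantowski-Sachs backgrounds \cite{bianchi,ks}. See
\cite{review} for a review and \cite{darboux} for a recent
application. In all these works the complex structure must commute
with a group large enough to make it block diagonal in the modes. If
there are too few isometries, one uses a group of unitary maps that
commute with the Laplacian. The method thus needs separation of
variables, and says nothing about vacua that correlate different
modes. Moreover, as stressed in \cite{review}, strict invariance is
more than physics requires of a symmetry. For $d\geq4$, both existence
and uniqueness were posed as an open problem in \cite{cmov11}.

The closest result without symmetry that we know is due to Helfer
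\cite{helfer2}. He showed that a {\em time independent} positive
Hamiltonian has a single implementing class of complex structures,
among those that are bounded in a given Hilbert topology and give the
generator a bounded antilinear part. On the negative side, the
evolution is known to be nonunitary in many situations, either in
Hadamard representations \cite{helfer1,tv} or in those that are
diagonal in Fourier modes \cite{cmv07,aa}.

Here we treat a general field of Klein-Gordon type. Let $\Sigma$ be a
closed connected manifold of dimension $d\geq1$ with a smooth positive
density $dx$. The phase space $\Gamma$ consists of the pairs
$(\phi,p)$ of smooth real functions, with
\begin{equation}
\Omega\big((\phi_1,p_1),(\phi_2,p_2)\big)=\int_\Sigma
(\phi_1p_2-\phi_2p_1)\,dx .
\end{equation}
For $t$ in an interval $I$, the Hamiltonian is
\begin{equation}\label{ham}
H(t)=\frac12\int_\Sigma\left[Ap^2+2p(D+g)\phi+
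B^{jl}\partial_j\phi\,\partial_l\phi+V\phi^2\right]dx,
\end{equation}
where $D=X^j\partial_j+\frac12{\rm div}X$. The functions $A>0$, $g$
and $V$, the vector field $X$ and the positive definite tensor $B$ are
real and smooth on $I\times\Sigma$. We impose a single restriction.

\noindent{\bf Condition 1} {\it At every point of $I\times\Sigma$,
$(X^j\xi_j)^2<AB^{jl}\xi_j\xi_l$ for all covectors $\xi\neq0$.}

The equation $(\Box-{\cal V})\phi=0$, in a metric with lapse $N$,
shift $X$ and spatial metric $q_{jl}$, corresponds to
\begin{equation}\label{kg}
A=N/\sqrt q,\quad B^{jl}=N\sqrt q\,q^{jl},\quad
g=-\tfrac12{\rm div}X,\quad V=N\sqrt q\,{\cal V},
\end{equation}
where $\sqrt q\,dx$ is the Riemannian volume. Condition 1 then says
that $\partial_t$ is timelike. Equation (\ref{gowdy}) is the case
$A=B=1$, $X=g=0$, $V=1/(4t^2)$.

Our main result is that any Fock representation that implements this
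evolution is equivalent to the Hadamard representation. This remains
so after a sufficiently differentiable time dependent change of
variables (theorem \ref{main}). Unitarity is therefore a uniqueness
criterion by itself, and it agrees with the Hadamard criterion
whenever it can be met. We also determine when it can be met, by a
symbol condition valid in every dimension (theorem \ref{exist}). The
condition is made explicit for $d\leq3$ and, apart from an exceptional
case on the sphere, for vanishing shift when $d\geq4$ (theorem
\ref{explicit}). This answers the question of \cite{cmov11} for smooth
masses.

Three ingredients are borrowed. Averaging over time is the strategy of
\cite{ccmv}. The observation that a bounded antilinear squeezing
operator rotates with {\em sums} of frequencies is central to
\cite{helfer2}. The diagonalisation of the evolution through a Riccati
equation is the standard construction of Hadamard states
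\cite{junker,gw}. What we add is a bounded operator that can be
attached to an arbitrary, possibly unbounded, complex structure, that
detects unitary equivalence, and that depends smoothly on the
reference vacuum. Unitarity forces this operator to vary slowly and to
rotate rapidly at the same time, which is possible only if it is
Hilbert-Schmidt.

Section 2 sets up the reference quantisation. Section 3 constructs the
bounded operator, and section 4 proves uniqueness. In section 5 we
work out the existence condition and apply it to the Gowdy model and
other backgrounds. Section 6 shows that the hypotheses are sharp. An
appendix removes the symmetry requirement also for the nonsmooth
masses allowed in earlier work.

\section{The reference quantisation}

An inner product $\mu$ on $\Gamma$ will be called {\em pure} if
\begin{equation}\label{pure}
\mu(v,v)=\sup_{w\neq0}\frac{\Omega(v,w)^2}{\mu(w,w)}\qquad
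\forall v\in\Gamma .
\end{equation}
The Fock representations are the GNS representations of the states
that take the values $e^{-\mu(v,v)/4}$ on the Weyl operators, with
$\mu$ pure \cite{wald,kw}. Every compatible complex structure $J$ on
$\Gamma$ gives a pure inner product $\mu=\Omega(\cdot,J\cdot)$.
Definition (\ref{pure}) also covers complex structures that exist only
on a completion of $\Gamma$.

For two inner products, pure or not, we write $\mu\sim\mu'$ if their
norms are equivalent and $\mu'=\mu(\cdot,(1+K)\cdot)$ with $K$
Hilbert-Schmidt on the common completion. This is an equivalence
relation. It is preserved by the push-forward
$S_*\mu=\mu(S^{-1}\cdot,S^{-1}\cdot)$ under any linear bijection $S$.
Two pure inner products define unitarily equivalent representations if
and only if $\mu\sim\mu'$ \cite{shale,ay}. Hence a symplectic
bijection $S$ of $\Gamma$ is implementable in the representation $\mu$
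if and only if $S_*\mu\sim\mu$.

With $L=-{\rm div}(B\nabla)+V$, the equations of motion are
\begin{equation}\label{eom}
\dot\phi=Ap+(D+g)\phi,\qquad \dot p=-L\phi+(D-g)p .
\end{equation}
They amount to a strictly hyperbolic equation for $\phi$, so they
define symplectic bijections $U(t,t_0)$ of $\Gamma$. We fix $t_0\in I$.
All our statements reduce to compact subintervals, and in the proofs
we take $I$ compact. We set
\begin{equation}
\gamma^{jl}=B^{jl}/A,\qquad |\xi|=(\gamma^{jl}\xi_j\xi_l)^{1/2}.
\end{equation}

We shall use the calculus of classical pseudodifferential operators on
$\Sigma$ \cite{shubin,hor}, with all families smooth in $t$. The
symbol of order $s$ is denoted by $\sigma_s$. Real powers of a
strictly positive elliptic family are again such families
\cite{seeley,gw}. An operator of order $s$ with
$\sigma_s\not\equiv0$ is Hilbert-Schmidt if and only if $s<-d/2$.

Fix a Laplacian $\Delta$ that is symmetric with respect to $dx$. If
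$F(t)$ is symmetric, of order one and with positive principal symbol,
G\aa rding's inequality gives $F\geq2c(1-\Delta)^{1/2}-c'$ with
constants $c,c'>0$. Let $\Pi$ be the spectral projection of
$c(1-\Delta)^{1/2}$ on $[0,c']$, which is real and smoothing. Then
\begin{equation}\label{gard}
F(t)+c'\Pi\geq c(1-\Delta)^{1/2}.
\end{equation}

The next two lemmas adapt the construction of \cite{junker,gw} to the
Hamiltonian (\ref{ham}).

\begin{lem}\label{ric}
There is a family $\Lambda(t)$ of order one, with principal symbol
$|\xi|$, such that
\begin{equation}\label{riccati}
\Ri(\Lambda)=\Lambda A\Lambda+i\left(\dot\Lambda+[\Lambda,D]+
\Lambda g+g\Lambda\right)-L
\end{equation}
is smoothing. It is unique modulo smoothing operators. It can be
chosen as $\Lambda=P+iQ$, with $P$ and $Q$ real and symmetric, $Q$ of
order zero and $P\geq c(1-\Delta)^{1/2}$.
\end{lem}
{\bf Proof:} For any $\Lambda$ with principal symbol $|\xi|$,
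$\Ri(\Lambda)$ has order one. If $\delta$ has order $s\leq0$, then
$\Ri(\Lambda+\delta)-\Ri(\Lambda)$ has order $s+1$ and
\begin{equation}\label{step}
\sigma_{s+1}\big(\Ri(\Lambda+\delta)-\Ri(\Lambda)\big)
=2A|\xi|\,\sigma_s(\delta).
\end{equation}
The error can thus be removed order by order, in exactly one way.
Asymptotic summation gives existence, and uniqueness follows as well.
Transposition with respect to $\int ff'dx$ commutes with $\Ri$,
because $D$ is antisymmetric. By uniqueness $\Lambda$ differs from its
transpose by a smoothing operator, so we may replace it by the average
of the two. Its real and imaginary parts $P$ and $Q$ are then
symmetric, and $\sigma_1(Q)=0$. The lower bound is achieved with
(\ref{gard}). $\Box$

Let $\Hi=L^2(\Sigma;\mathbb C)$ and $\Do=C^\infty(\Sigma;\mathbb C)$.
The product $\langle\cdot,\cdot\rangle$ of $\Hi$ is antilinear in its
first entry. We write $(\cdot,\cdot)$ for its real part, so that
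${\rm Im}\langle f,f'\rangle=(if,f')$. The superscript $\top$ denotes
the adjoint of a real linear map between real Hilbert spaces. With
$\bar\Lambda=P-iQ$, define
\begin{equation}\label{T}
T(t)(\phi,p)=P^{-1/2}(\bar\Lambda\phi+ip)
=P^{1/2}\phi+iP^{-1/2}(p-Q\phi).
\end{equation}
This is a real linear bijection from $\Gamma$ to $\Do$ that carries
$\Omega$ to ${\rm Im}\langle\cdot,\cdot\rangle$. It extends to an
isomorphism from the Sobolev space $H^{1/2}\oplus H^{-1/2}$ to $\Hi$,
smooth in $t$ in operator norm. The complex structure
$T(t)^{-1}iT(t)$ has the pure inner product
\begin{equation}\label{nu}
\nu_t(v,w)=(T(t)v,T(t)w).
\end{equation}

For Klein-Gordon fields, the state with data $\nu_{t_0}$ at time $t_0$
is a Hadamard state \cite{junker,gw}, and for compact $\Sigma$ all
pure quasifree Hadamard states give equivalent representations
\cite{wald,verch}. We therefore call $\nu_{t_0}$ the {\em Hadamard
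representation}. These facts only justify the name and are not used in
the proofs.

\begin{lem}\label{evol}
There is a symmetric family $h(t)\geq c(1-\Delta)^{1/2}$, elliptic of
order one, whose unitary propagator, defined by $i\dot u=hu$ and
$u(t_0)=1$, satisfies
\begin{equation}\label{fact}
T(t)U(t,t_0)T(t_0)^{-1}=u(t)\,[1+K(t)].
\end{equation}
Here $K(t)$ is real linear and Hilbert-Schmidt, and $1+K(t)$ is
invertible. In particular, $U(t,t_0)_*\nu_{t_0}\sim\nu_t$.
\end{lem}
{\bf Proof:} Put $b=\bar\Lambda\phi+ip$. Eliminating $p$ from
(\ref{eom}) gives
\begin{equation}
\dot b=(-i\bar\Lambda A+D-g)\,b+i\,\overline{\Ri(\Lambda)}\,\phi .
\end{equation}
For $a=P^{-1/2}b$ we have $\phi=P^{-1/2}(a+\bar a)/2$. Therefore
$\dot a=-ih_1a+r\bar a$, where $r$ is smoothing and $h_1$ is a complex
linear operator of order one. The principal symbol of $h_1$ is
$A|\xi|-X^j\xi_j$, which is positive by condition 1.

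The flow preserves ${\rm Im}\langle\cdot,\cdot\rangle$, so its
generator is antisymmetric for this form. So is the conjugate of the
generator by $i$, and hence so is its complex linear part $-ih_1$.
This means that $h_1$ is symmetric. Let $h=h_1+c'\Pi$ as in
(\ref{gard}). Its propagator $u(t)$ is unitary, strongly continuous
and maps $\Do$ onto $\Do$ (\cite{hor}, section 23.1).

Now $\dot a=-iha+\rho a$, with $\rho(t)$ real linear and smoothing.
Thus $u^{-1}a$ evolves with the generator $u^{-1}\rho u$, whose
Hilbert-Schmidt norm is bounded on $I$. The Dyson series shows that
this evolution is invertible and differs from the identity by a
Hilbert-Schmidt operator. $\Box$

\begin{lem}\label{compare}
For $j=1,2$, let $\Lambda_j=P_j+iQ_j$ with $P_j$ and $Q_j$ real and
symmetric, $P_j$ strictly positive and elliptic of order one, and
$Q_j$ of order zero. The inner products that they define by (\ref{T})
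and (\ref{nu}) are equivalent if and only if $\Lambda_2-\Lambda_1$ has
order at most $-\lfloor d/2\rfloor$.
\end{lem}
{\bf Proof:} The map $S=T_2T_1^{-1}$ is bounded, invertible and
symplectic, so $S^\top S-1=S^\top(S+iSi)$. Equivalence therefore holds
exactly when the antilinear part of $S$ is Hilbert-Schmidt. By
(\ref{T}), this part is
\[
a\mapsto\tfrac12P_2^{-1/2}(\bar\Lambda_2-\bar\Lambda_1)P_1^{-1/2}\bar a .
\]
It is Hilbert-Schmidt if and only if the order of
$\Lambda_2-\Lambda_1$, an integer or $-\infty$, is less than $1-d/2$.
$\Box$

In particular, the class of $\nu_t$ does not depend on the choices
made in lemma \ref{ric}.

\section{Complex structures without symmetry}

In this section $\Do$ may be any dense complex subspace of a separable
complex Hilbert space $\Hi$. Let $m$ be a real inner product on $\Do$.
We do not assume that its norm is comparable with that of $\Hi$, so
that $m$ need not be related to $(\cdot,\cdot)$ by a bounded
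Bogoliubov transformation.

Let $\Ko$ be the completion of $\Do$ in the product
$m+(\cdot,\cdot)$, and let $\iota:\Ko\to\Hi$ be the contraction that
extends the inclusion. We define
\begin{equation}
R_m=\iota\iota^\top,\qquad Z_m=R_m+iR_mi .
\end{equation}
Then $0\leq R_m\leq1$, and $R_m$ is injective because $\iota$ has
dense range. The operator $Z_m=R_m-i^{-1}R_mi$ is an antilinear
symmetric contraction. If $N$ is bounded, positive and invertible on
$\Ko$, completing the square gives
\begin{equation}\label{sup}
\sup_{w\in\Do}\big[2(f,w)-(w,Nw)_\Ko\big]
=(f,\iota N^{-1}\iota^\top f)\qquad\forall f\in\Hi .
\end{equation}
For $N=1$ this reads
$(f,R_mf)=\sup_w[2(f,w)-m(w,w)-\|w\|^2]$.

We call a real linear operator $S$ on $\Hi$ {\em admissible} if it is
bounded, invertible and maps $\Do$ onto $\Do$.

\begin{prop}\label{stable}
Let $m$ and $m'$ be inner products on $\Do$, and let $S$ and $S(t)$ be
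admissible.

(a) If $m'\sim m$, then $Z_{m'}-Z_m$ is Hilbert-Schmidt.

(b) If $S-1$ is Hilbert-Schmidt, so is $Z_{S_*m}-Z_m$.

(c) If $S$ is complex linear and unitary, then $Z_{S_*m}=SZ_mS^{-1}$.

(d) If $S(t)$ is of class $C^k$ in operator norm, so is $Z_{S(t)_*m}$.
\end{prop}
{\bf Proof:} For (a), write $m'=m(\cdot,(1+K)\cdot)$ and let $j$ be
the natural contraction from $\Ko$ to the completion of $\Do$ in $m$.
The form $m'+(\cdot,\cdot)$ is represented on $\Ko$ by
$N=1+j^\top Kj$. This operator is positive and invertible, since the
norms of $m$ and $m'$ are equivalent. By (\ref{sup}),
$R_{m'}-R_m=\iota(N^{-1}-1)\iota^\top$, which is Hilbert-Schmidt.

For the rest, replace $w$ by $Sw$ in the supremum that gives
$R_{S_*m}$. The form $m(w,w)+\|Sw\|^2$ is equivalent to the squared
norm of $\Ko$, so (\ref{sup}) yields
\begin{equation}\label{moeb}
R_{S_*m}=S\iota\left[1+\iota^\top(S^\top S-1)\iota\right]^{-1}
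\iota^\top S^\top .
\end{equation}
Since $\iota$ does not depend on $S$, statements (b), (c) and (d) can
be read off from this formula. $\Box$

For pure inner products, $Z_m$ also detects equivalence.

\begin{prop}\label{detect}
Let $m$ be pure with respect to ${\rm Im}\langle\cdot,\cdot\rangle$.
If $Z_m$ is Hilbert-Schmidt, then $m\sim(\cdot,\cdot)$.
\end{prop}
{\bf Proof:} We drop the subscript $m$ and first show that $m$ is
bounded. Given $v\in\Hi$, choose $w_n\in\Do$ converging to
$\iota^\top v$ in $\Ko$. Then $w_n\to Rv$ in $\Hi$ and
$\limsup m(w_n,w_n)\leq\|v\|^2$. For $f\in\Do$,
\[
(v,f)=(\iota^\top v,f)_\Ko=\lim m(w_n,f)+(Rv,f),
\]
while purity gives $(iw_n,f)^2\leq m(w_n,w_n)\,m(f,f)$. Hence
\begin{equation}
|((1-R)v,f)|\leq\|v\|\,m(f,f)^{1/2},\qquad
|(iRv,f)|\leq\|v\|\,m(f,f)^{1/2}.
\end{equation}
We have $i(1+Z)=(1-R)i+iR$. Applying the first inequality to $iv$ and
the second to $v$, we obtain
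\begin{equation}\label{key}
|(i(1+Z)v,f)|\leq2\|v\|\,m(f,f)^{1/2}\qquad\forall v\in\Hi,\ f\in\Do .
\end{equation}

Now $1+Z=R+(1-i^{-1}Ri)\geq R$ is injective. As $Z$ is compact, $1+Z$
has a bounded inverse. For $w\in\Do$, take $v=(1+Z)^{-1}w$ in
(\ref{key}) and use purity again:
\[
m(w,w)=\sup_{f\neq0}\frac{(iw,f)^2}{m(f,f)}
\leq4\|(1+Z)^{-1}\|^2\|w\|^2 .
\]
So $m=(\cdot,M\cdot)$ with $M$ bounded and positive. The operator $M$
is invertible, because $\|w\|^4\leq m(w,w)\,m(iw,iw)$.

Purity now takes the form $M=i^{-1}M^{-1}i$. Since $R=(1+M)^{-1}$, it
follows that $i^{-1}Ri=1-R$ and
\begin{equation}\label{cayley}
Z=(1-M)(1+M)^{-1}.
\end{equation}
Therefore $1-M=Z(1+M)$ is Hilbert-Schmidt. $\Box$

Equation (\ref{cayley}) shows that, for a bounded complex structure,
$Z$ is the usual coordinate in the Siegel disc. For the translation
invariant structures of \cite{ccmv}, its singular values are the
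ratios $|\lambda_n/\kappa_n|$ of their Bogoliubov coefficients.

\section{Uniqueness of the Fock representation}

We begin by showing that the propagator $u(t)$ of lemma \ref{evol}
averages out slowly varying antilinear operators. Let $\|\cdot\|_s$ be
the norm of the Schatten class ${\cal S}_s$. Thus ${\cal S}_2$ is the
Hilbert-Schmidt class, and by ${\cal S}_\infty$ we mean all bounded
operators.

\begin{lem}\label{average}
Let $k>d/2$ be an integer. Let $Y(t)$ be a family of bounded
antilinear operators on $\Hi$, of class $C^k$ in operator norm and
with compact support in the interior of $I$. Then the weak integral
$\int u(t)^{-1}Y(t)u(t)\,dt$ is Hilbert-Schmidt.
\end{lem}
{\bf Proof:} By the min-max principle and Weyl's law, the eigenvalues
of $h(t)$ satisfy $\omega_n(t)\geq c\,n^{1/d}$ uniformly in $t$. Fix
$\epsilon$ with $d/(2k)<\epsilon<1$. Then $\|h^{-\epsilon}\|_{2k}$ is
bounded on $I$. For real $\lambda$, the resolvent
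$G=(h(t)-i\lambda)^{-1}$ therefore obeys
\begin{equation}\label{res}
\|G\|\leq c_1(1+|\lambda|)^{-1},\qquad
\|G\|_{2k}\leq\|h^{-\epsilon}\|_{2k}\|h^\epsilon G\|
\leq c_1(1+|\lambda|)^{\epsilon-1}.
\end{equation}
We have $\dot G=-G\dot hG$, and by ellipticity each operator
$(\partial_t^jh)G$ is bounded uniformly in $t$ and $\lambda$. So every
time derivative of $G$ satisfies bounds of the same form.

For an antilinear family $Y$, define
\begin{equation}
W[Y](t)=\frac1{2\pi}\int_{-\infty}^\infty
G(t,\lambda)\,Y(t)\,G(t,\lambda)\,d\lambda .
\end{equation}
The function $(1+|\lambda|)^{\epsilon-2}$ is integrable. By
(\ref{res}) and H\"older's inequality, if $Y$ is of class $C^j$ in
${\cal S}_s$, then $W=W[Y]$ is of class $C^j$ in ${\cal S}_{s'}$,
where $1/s'=1/s+1/(2k)$.

In an eigenbasis $\{e_n\}$ of $h(t)$, the antilinearity of $Y$ gives
\[
\langle e_l,We_n\rangle=\frac1{2\pi}\int
\frac{\langle e_l,Ye_n\rangle\,d\lambda}
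{(\omega_l-i\lambda)(\omega_n+i\lambda)}
=\frac{\langle e_l,Ye_n\rangle}{\omega_l+\omega_n}.
\]
Hence $\langle hf,Wf'\rangle+\langle f,Whf'\rangle=\langle
f,Yf'\rangle$ for $f,f'\in\Do$. Since $W$ is antilinear too,
\[
\frac d{dt}\langle uf,Wuf'\rangle
=i\langle uf,Yuf'\rangle+\langle uf,\dot Wuf'\rangle .
\]
Integration in $t$ produces no boundary terms, so
\begin{equation}\label{parts}
\int u^{-1}Yu\,dt=\int u^{-1}\big(i\,\partial_tW[Y]\big)u\,dt .
\end{equation}

Set $Y_0=Y$ and $Y_j=i\,\partial_tW[Y_{j-1}]$ for $1\leq j\leq k$.
Each $Y_j$ is antilinear, compactly supported and of class $C^{k-j}$
in ${\cal S}_{2k/j}$. By (\ref{parts}), they all give the same
integral. The last one is continuous in ${\cal S}_2$, which proves the
lemma. $\Box$

In a nonstationary setting one may also change the field variables in
a time dependent way. By a {\em regular change of variables} we mean a
family $C(t)$ of symplectic bijections of $\Gamma$ that extend to
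bounded invertible operators on $H^{1/2}\oplus H^{-1/2}$, and that is
of class $C^k$ in operator norm for some integer $k>d/2$. We normalise
$C(t_0)=1$, since a constant transformation can be absorbed in the
choice of representation. The new variables evolve with
$C(t)U(t,t_0)$. Up to this normalisation, the regular changes include
the local ones,
\begin{equation}\label{local}
\tilde\phi=f\phi,\qquad\tilde p=p/f+\ell\phi,
\end{equation}
with $f>0$ and $\ell$ smooth on $I\times\Sigma$. In general, $C(t)$
need not be local or pseudodifferential, nor preserve any modes.

\begin{theo}\label{main}
Assume condition 1. Let $\mu$ be any pure inner product on $\Gamma$,
and let $C(t)$ be a regular change of variables, for instance $C=1$.
Suppose that $C(t)U(t,t_0)$ is unitarily implementable in the
representation $\mu$ for all $t$ in some open subinterval of $I$, or
just in a nonmeagre subset. Then $\mu\sim\nu_{t_0}$.
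\end{theo}
{\bf Proof:} Define
\[
m=T(t_0)_*\mu,\qquad S(t)=T(t)C(t)^{-1}T(t_0)^{-1},\qquad
Z(t)=Z_{S(t)_*m}.
\]
The inner product $m$ is pure. The family $S(t)$ is admissible and of
class $C^k$, so $Z(t)$ is of class $C^k$ in operator norm by
proposition \ref{stable}(d).

At a time of implementability, $[C(t)U(t,t_0)]_*\mu\sim\mu$. Pushing
this relation forward with $T(t)C(t)^{-1}$ and using (\ref{fact}), we
get
\[
u(t)_*[1+K(t)]_*m\sim S(t)_*m .
\]
By parts (a), (b) and (c) of proposition \ref{stable}, the operator
\begin{equation}\label{F}
F(t)=Z_m-u(t)^{-1}Z(t)u(t)
\end{equation}
is Hilbert-Schmidt at each such time.

The family $F(t)$ is strongly continuous on $I$. Hence $\|F(t)\|_2$,
with values in $[0,\infty]$, is lower semicontinuous, and the sets
$E_n=\{t:\|F(t)\|_2\leq n\}$ are closed. Their union is nonmeagre, so
one of them contains an open interval. Choose a smooth $\chi\geq0$
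with compact support in that interval and $\int\chi\,dt=1$. From
(\ref{F}),
\begin{equation}
Z_m=\int\chi F\,dt+\int u^{-1}(\chi Z)u\,dt .
\end{equation}
The first term has Hilbert-Schmidt norm at most $n$. The second is
Hilbert-Schmidt by lemma \ref{average}. Proposition \ref{detect} now
gives $m\sim(\cdot,\cdot)$, which means that $\mu\sim\nu_{t_0}$.
$\Box$

We did not assume that the Hadamard representation implements the
dynamics. The theorem therefore reduces the question of existence to a
test on that one representation.

\begin{theo}\label{exist}
Assume condition 1.

(a) Some Fock representation implements $U(t,t_0)$ for all $t\in I$ if
and only if $\Lambda(t)-\Lambda(t_0)$ has order at most
$-\lfloor d/2\rfloor$ for all $t$, that is, if and only if the first
$\lfloor d/2\rfloor+1$ terms of the symbol of $\Lambda$ are time
independent. The implementing representations are then exactly those
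equivalent to $\nu_{t_0}$.

(b) There is always a regular change of variables after which the
dynamics is implementable in some Fock representation. If $C_1$ and
$C_2$ are two such changes, both representations are equivalent to
$\nu_{t_0}$, and $C_2(t)C_1(t)^{-1}$ is implementable in it.
\end{theo}
{\bf Proof:} By theorem \ref{main}, only the class of $\nu_{t_0}$ can
occur. By lemma \ref{evol}, it implements $C(t)U(t,t_0)$ if and only
if $C(t)_*\nu_t\sim\nu_{t_0}$. For $C=1$, lemma \ref{compare} gives
(a). The regular change $C(t)=T(t_0)^{-1}T(t)$ satisfies
$C(t)_*\nu_t=\nu_{t_0}$, which gives existence in (b). Finally,
$C_2C_1^{-1}=(C_2U)(C_1U)^{-1}$ is a product of implementable maps.
$\Box$

\section{Existence for the Gowdy model and other backgrounds}

We now express the condition of theorem \ref{exist}(a) in terms of the
Hamiltonian. With ${\cal L}_X$ the Lie derivative, define
\begin{equation}
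\kappa^{jl}=\left[4g\gamma^{jl}-({\cal L}_X\gamma)^{jl}\right]/A .
\end{equation}

\begin{theo}\label{explicit}
Assume condition 1.

(a) For $d=1$, a Fock representation with unitary dynamics exists if
and only if $\gamma$ is time independent.

(b) For $d=2,3$, one exists if and only if $\gamma$ and $\kappa$ are
time independent.

(c) Let $d\geq4$ and $X=0$. Suppose that $(\Sigma,\gamma(t_0))$ is not
conformally diffeomorphic to a round sphere, or else that
$A(t,x)/A(t_0,x)$ does not depend on $x$. Then one exists if and only
if $H(t)=n(t)H(t_0)$ for a positive function $n(t)$.
\end{theo}
{\bf Proof:} The first term of the symbol of $\Lambda$ is $|\xi|$.
This proves (a) and shows that $\gamma$ must be time independent in
every dimension, which we assume from now on.

Let $L_0=-{\rm div}(\gamma\nabla)$ and $\Lambda_0=L_0^{1/2}$, both
time independent. Writing $(L_0A)$ for the function obtained by
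applying $L_0$ to $A$, we have the operator identities
\[
\Lambda_0A\Lambda_0=\tfrac12(AL_0+L_0\circ A)
-\tfrac12[\Lambda_0,[\Lambda_0,A]],\qquad
\tfrac12(AL_0+L_0\circ A)=L-V+\tfrac12(L_0A).
\]
Consequently
\begin{equation}\label{R0}
\Ri(\Lambda_0)=i\big([\Lambda_0,D]+\Lambda_0g+g\Lambda_0\big)
+\tfrac12(L_0A)-V-\tfrac12[\Lambda_0,[\Lambda_0,A]],
\end{equation}
where the last three terms have order zero. The principal symbol of
$[\Lambda_0,D]$ is
\[
\partial_{\xi_j}|\xi|\,(\partial_jX^l)\xi_l-X^j\partial_j|\xi|
=-\frac{({\cal L}_X\gamma)^{jl}\xi_j\xi_l}{2|\xi|}.
\]
Equation (\ref{step}) then gives
\begin{equation}
\sigma_0(\Lambda-\Lambda_0)=-\frac{i\,\kappa^{jl}\xi_j\xi_l}{4|\xi|^2}.
\end{equation}
This proves (b), and shows that $\kappa$ must also be time independent
for $d\geq4$.

For the necessity in (c), we know already that $g/A$ is time
independent. The constant canonical transformation
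$p\mapsto p+(g/A)\phi$ removes $g$ and affects neither of the two
properties being compared. So we may take $g=0$. Let $\nabla$ be the
Levi-Civita connection of $\gamma$, and $\hat\xi$ the unit vector dual
to $\xi/|\xi|$. Since $|\xi|$ generates the geodesic flow, the double
commutator in (\ref{R0}) has principal symbol
$-\hat\xi^j\hat\xi^l\nabla_j\nabla_lA$. Using (\ref{step}) once more,
\begin{equation}\label{tau}
\sigma_{-1}(\Lambda-\Lambda_0)=
\frac{\tau_{jl}\hat\xi^j\hat\xi^l}{4|\xi|},\qquad
\tau_{jl}=\frac{[2V-(L_0A)]\gamma_{jl}-\nabla_j\nabla_lA}{A}.
\end{equation}
For $d\geq4$ the tensor $\tau$ must be time independent. In
particular, so must the tracefree part of $A^{-1}\nabla_j\nabla_lA$.

Put $A_0=A(t_0,\cdot)$ and $w=A/A_0$, and let $\hat\nabla$ be the
connection of the metric $A_0^{-2}\gamma_{jl}$. Modulo multiples of
$\gamma_{jl}$,
\[
\hat\nabla_j\hat\nabla_lw\equiv\nabla_j\nabla_lw+
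\frac{\partial_jA_0\,\partial_lw+\partial_lA_0\,\partial_jw}{A_0}
=w\left(\frac{\nabla_j\nabla_lA}A-\frac{\nabla_j\nabla_lA_0}{A_0}
\right)\equiv0 .
\]
A closed connected Riemannian manifold of dimension at least two that
carries a nonconstant function with Hessian proportional to the metric
is conformally diffeomorphic to a round sphere \cite{tashiro}. Under
either hypothesis of (c), therefore, $w=n(t)$. The constancy of $\tau$
then implies that of $V/A$. Together with $B=A\gamma$, this gives
$H(t)=n(t)H(t_0)$.

Conversely, for the constant Hamiltonian $H(t_0)$ the recursion of
lemma \ref{ric} yields a time independent $\Lambda$. The same
$\Lambda$ serves for $n(t)H(t_0)$, because $\Ri(\Lambda)$ is only
multiplied by $n(t)$. $\Box$

For the Gowdy field $\gamma=1$. The complex structure $J_0$ of
\cite{ccm,ccmv}, completed on the decoupled zero mode, corresponds in
(\ref{T}) to $Q=0$ and $P=|\partial_\theta|+\Pi_0$, where $\Pi_0$
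projects on the constants. By lemma \ref{compare} it belongs to the
Hadamard class. We obtain the theorem of \cite{ccmv} without its
invariance requirement.

\begin{cor}
A Fock representation implements the dynamics (\ref{gowdy}) if and
only if it is unitarily equivalent to that of $J_0$. In any other Fock
representation, $U(t,t_0)$ is implementable only for a meagre set of
times.
\end{cor}

The unitary implementation of the $S^1$-translations, which is needed
to impose the remaining constraint of the model, is thus a consequence
of unitary dynamics. Besides, a transformation (\ref{local}) preserves
the form (\ref{ham}) and replaces $\gamma$ by $\gamma/f^4$. Hence no
Fock representation implements the Gowdy dynamics after a scaling
$f(t,\theta)$ that depends on time. This includes the variables of
\cite{pierri}, for which $f=t^{-1/2}$, and extends the result of
\cite{cmv07} to noninvariant complex structures and inhomogeneous
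scalings.

Taking $A=1$ and $X=g=0$ in theorem \ref{explicit} gives the
following.

\begin{cor}
Consider $\ddot\phi-\Delta\phi+V(t,x)\phi=0$ on a closed connected
Riemannian manifold, with $V$ smooth and $p=\dot\phi$. For $d\leq3$
there is exactly one class of Fock representations with unitary
dynamics. For $d\geq4$ there is exactly one if $V$ is time
independent, and none otherwise.
\end{cor}

In two and three spatial dimensions the criterion has a geometric
form.

\begin{cor}
Consider a Klein-Gordon field with $d=2$ or $3$ and timelike
$\partial_t$.

(a) In the variables (\ref{kg}), a Fock representation with unitary
dynamics exists if and only if the metric $q_{jl}$ and the extrinsic
curvature $K_{jl}$ of the slices are time independent.

(b) For zero shift, one exists after some local change (\ref{local})
if and only if the conformal class of $q_{jl}$ is time independent,
that is, if and only if the normals to the slices are shear free.
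\end{cor}
{\bf Proof:} From (\ref{kg}), $\gamma^{jl}=q\,q^{jl}$, which
determines $q_{jl}$ when $d\geq2$. If $q_{jl}$ is time independent,
then $K_{jl}=-({\cal L}_Xq)_{jl}/(2N)$. With $K=q^{jl}K_{jl}$, we find
\[
({\cal L}_X\gamma)^{jl}+2({\rm div}X)\gamma^{jl}
=2Nq\,(K^{jl}-Kq^{jl}),\qquad
\kappa^{jl}=-2q^{3/2}(K^{jl}-Kq^{jl}).
\]
For $d\geq2$ this determines $K_{jl}$, which proves (a).

For $X=0$, the change (\ref{local}) gives a Hamiltonian of the form
(\ref{ham}) with zero shift, $\tilde\gamma=\gamma/f^4$ and
$\tilde g=g+\dot f/f-fA\ell$. One can make $\tilde\gamma$ time
independent exactly when the conformal class of $\gamma$ is, and one
can always choose $\ell$ so that $\tilde g=0$. This proves (b). $\Box$

Part (b) shows that the nonlocality of the changes of variables used
in \cite{bianchi,ks} for backgrounds with shear cannot be avoided by
giving up the symmetry of the vacuum.

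\section{Conclusions and further comments}

For a scalar field with compact spatial sections, unitary evolution
along a timelike direction leaves at most one class of Fock
representations, the Hadamard class. Spatial symmetry and separation
of variables play no part in this. By theorem \ref{exist}(b), the
Hadamard class can even be characterised without reference to
singularities: it is the only one in which the dynamics becomes
unitary after a regular change of variables. A different argument for
the necessity of the Hadamard condition, based on the fluctuations of
Wick polynomials, was given in \cite{fv}.

The strict inequality in condition 1 is needed. On $S^1$, take
$A=B=1$, $g=V=0$ and $X=\partial_\theta$, so that $\partial_t$ is
null. The annihilation variable of $J_0$ with wavenumber $n\neq0$ then
has frequency $|n|-n$. All modes with $n>0$ are left fixed by the
evolution. Squeezing each of them by the same nonzero amount gives a
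representation that is inequivalent to $J_0$ and that also implements
the dynamics.

The requirement $k>d/2$ is optimal in every dimension. Take $A=1$,
$X=g=0$, $L=1-\Delta$ and $t_0=0$. In an eigenbasis of $L^{1/2}$,
labelled by $n\geq2$, the evolution $U(t)$ is
$a_n\mapsto e^{-i\omega_nt}a_n$. Let
\[
\Xi:a_n\mapsto a_n\cosh r_n+\bar a_n\sinh r_n,\qquad
r_n=(n\log n)^{-1/2},
\]
and put $C(t)=\Xi\,U(t)\,\Xi^{-1}U(t)^{-1}$. This family depends on
time only through the numbers $e^{-2i\omega_nt}\sinh r_n$. By Weyl's
law, $\omega_n^kr_n\to0$ for $k\leq d/2$, so $C(t)$ is of class
$C^{\lfloor d/2\rfloor}$ in operator norm. The evolution
$C(t)U(t)=\Xi\,U(t)\,\Xi^{-1}$ leaves $\Xi_*\nu_0$ invariant. Yet
$\Xi_*\nu_0\not\sim\nu_0$, because $\sum r_n^2$ diverges.

The exception made for the sphere in theorem \ref{explicit}(c) is also
real. For $d=4,5$ and $X=g=0$, the proof shows that the constancy of
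$\gamma$ and $\tau$ is necessary and sufficient. On the round sphere,
let $A>0$ be a constant plus a time dependent first harmonic. Its
Hessian is proportional to the metric, so $V$ can be chosen to make
$\tau=0$. For conformal spheres with $d\geq6$, and for nonzero shift
with $d\geq4$, we have left the criterion in the form of theorem
\ref{exist}(a). It is decided by finitely many steps of the recursion
(\ref{step}).

Our results concern Fock representations and compact spatial sections
only. Compactness enters through Weyl's law and through the fact that
smoothing operators are Hilbert-Schmidt. We also note that the
theorems of \cite{bianchi,ks} for mode dependent transformations use
symmetry and a nontriviality condition where we use differentiability
in time, so they are not special cases of theorem \ref{main}.

\appendix

\section{Masses of low regularity}

The theorems of \cite{cmv10,cmov11} allow time dependent masses that
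are not smooth. The results of section 3 remove the symmetry
requirement in that setting too, and there it suffices to have
implementability on a set of times of positive measure.

Let $\Hi=\ell^2$, with standard basis $\{e_n\}$, and let $\Do$ consist
either of the finite or of the rapidly decreasing sequences. The first
choice places no restriction on the growth of a complex structure.
Suppose that
\begin{equation}
U(t):a_n\mapsto\alpha_n(t)a_n+\beta_n(t)\bar a_n,\qquad
|\alpha_n|^2-|\beta_n|^2=1,
\end{equation}
with measurable coefficients. Suppose also that, for some sequence
$\omega_n\to\infty$ and every $t$,
\begin{equation}\label{rough}
\sum_n|\beta_n(t)|^2<\infty,\qquad
\alpha_n(t)-e^{-i\omega_n(t-t_0)}\to0\quad(n\to\infty).
\end{equation}
For $d\leq3$ and the masses considered in \cite{cmv10,cmov11}, these
properties are established there, with $a_n$ the annihilation
variables of $J_0$ in a basis of real nonzero modes.

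\begin{prop}
Let $m$ be a pure inner product on $\Do$. If $U(t)_*m\sim m$ for all
$t$ in a set of positive Lebesgue measure, then $m\sim(\cdot,\cdot)$.
\end{prop}
{\bf Proof:} Let $u(t)$ be the diagonal unitary operator with entries
$z_n=\alpha_n/|\alpha_n|$. By (\ref{rough}), $u^{-1}U-1$ is
Hilbert-Schmidt. Proposition \ref{stable} shows that $Z_m-uZ_mu^{-1}$
is Hilbert-Schmidt at each time of implementability. Write
$Z_{ln}=\langle e_l,Z_me_n\rangle$. The measurable function
\[
\Phi(t)=\sum_{l,n}|Z_{ln}|^2\,|1-z_l(t)z_n(t)|^2
\]
is then finite on a set of positive measure, and hence bounded on a
set $E$ of measure $0<|E|<\infty$.

By dominated convergence,
$\int_E|z_n-e^{-i\omega_n(t-t_0)}|\,dt\to0$. The Riemann-Lebesgue
lemma then gives $\int_Ez_lz_n\,dt\to0$, both when one index tends to
infinity with the other fixed and when the two tend to infinity. Every
sequence of distinct pairs $(l,n)$ has a subsequence of one of these
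kinds. Therefore
\[
\int_E|1-z_lz_n|^2dt=2|E|-2\,{\rm Re}\int_Ez_lz_n\,dt\geq|E|
\]
for all but finitely many pairs. Integrating $\Phi$ over $E$, we get
$\sum_{l,n}|Z_{ln}|^2<\infty$, and proposition \ref{detect} completes
the proof. $\Box$

\end{document}
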